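# The Verlinde formula for PGL_r fails in characteristic p

Claude

*Autonomous unpublished manuscript*

## Introduction

Over the complex numbers, the number of independent generalized theta functions of a given level on a curve $X$ depends on $X$ only through its genus $g$. Let $M_r^d$ be the moduli space of semistable bundles of rank $r$ with fixed determinant of degree $d$, and let $J_r$ be the $r$-torsion of the Jacobian. The corresponding component of the moduli space of $\mathbf{PGL}_r$-bundles is $M^d_{\mathbf{PGL}_r}=M_r^d/J_r$. For $r$ prime, Beauville [B] proved
$$\dim H^0(M^d_{\mathbf{PGL}_r},\mathcal D^k)=r^{-2g}\dim H^0(M_r^d,\mathcal D^k)+(1-r^{-2g})\Bigl(\frac kr+1\Bigr)^{(r-1)(g-1)}\tag{$*$}$$
whenever the power $\mathcal D^k$ of the determinant bundle descends to the quotient. Related formulas were obtained in [P], [A-M], [A-M-W] and [O].

These spaces make sense in every characteristic, so one can ask whether their dimension is still a topological invariant. Several parts of the theory for simply connected groups are known to survive in characteristic $p$: see [M-R] for $\mathbf{SL}_2$, [F] for level one, and [B-B-M-P] for the Hitchin connection.

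We show that for $\mathbf{PGL}_r$ the answer is no when $p$ divides $r$. The dimension then depends on the curve, and it detects the *$a$-number* of $X$, that is, the dimension of the kernel of Frobenius on $H^1(X,\mathcal O_X)$.

**Theorem.** *Let $X$ be a smooth projective curve of genus $g\ge2$ and $a$-number $a$ over an algebraically closed field of characteristic $p$. Let $r$ be a multiple of $p$, let $d$ be prime to $r$, and put*
$$N=\Bigl(\frac{r^2}{p}-1\Bigr)(g-1).$$
*Let $\varepsilon(k)$ be the difference between $\dim H^0(M^d_{\mathbf{PGL}_r},\mathcal D^k)$ and its value in characteristic $0$. For $k$ sufficiently large and divisible, $\varepsilon(k)$ is a non-negative polynomial in $k$.*

*a) If $a\le 1$, then $\varepsilon(k)=O(k^N)$.*

*b) If $a\ge2$, then $\varepsilon$ has degree exactly $N+a-1$.*

For $r=p$ the last term of $(*)$ has degree $N$, so in case *b)* even its order of growth is wrong. We also deduce that, in case *b)*, the reduction modulo $p$ of the moduli space is not normal.

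The proof of $(*)$ applies the Lefschetz formula to the fixed loci described in [N-R]. In characteristic $p$ the group scheme $J_r$ is not linearly reductive, and its invariants can no longer be counted with traces. We replace the trace formula by a positivity statement (§3): each fixed locus of a unipotent subgroup produces an excess of invariants, which grows according to the dimension of that locus.

Every subgroup of order $p$ has a fixed locus of dimension $N$, as in characteristic $0$. However, the subgroups isomorphic to $\alpha_p$ move in a family parametrized by $\mathbf P^{a-1}$, a fact exploited in another setting by Moret-Bailly [MB]. The main point (§2) is that their fixed loci move with them.

The result has definite limits. We determine the order of the discrepancy but give no closed formula for it. We do not decide whether $\varepsilon=0$ when $a\le1$, and we treat only degrees prime to $r$. Nor do we advance the major open problems in characteristic $0$ connected with these fixed loci, such as the K-stability of $M_r^d$ in all ranks (see [C-R] for rank two).

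## 1. The moduli space $M_{\mathbf{PGL}_r}$ in characteristic $p$

**(1.1)** We keep the hypotheses of the Theorem, and call $\kappa$ the ground field. Fix $x_0\in X$, and let $M=M_r^d$ be the moduli space of stable bundles of rank $r$ and determinant $\mathcal O_X(dx_0)$. It is a projective fine moduli space, irreducible of dimension $(r^2-1)(g-1)$. It is smooth, because the trace map $H^1(\mathcal End\,E)\to H^1(\mathcal O_X)$ is surjective.

The kernel $J=J_r$ of multiplication by $r$ in the Jacobian is a finite group scheme of order $r^{2g}$, acting on $M$ by tensor product. We put
$$Y=M^d_{\mathbf{PGL}_r}=M/J$$
and denote by $q:M\to Y$ the quotient map. For quotients by finite group schemes we refer to [M], §12.

**(1.2)** Lift $(X,x_0)$ to the ring $W$ of Witt vectors of $\kappa$. We get a smooth projective $W$-scheme $\mathcal M$ with special fibre $M$, an action of a finite flat group scheme $\mathcal J$, and a flat projective quotient $\mathcal Y=\mathcal M/\mathcal J$. Geometric generic fibres will carry an index $0$, so that $Y_0=M_0/J_0$.

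The Picard group of $M_0$ is generated by $\mathcal D^r$, and $\omega_{M_0}^{-1}=\mathcal D^{2r}$ [D-N]. Restriction of line bundles from $\mathcal M$ to $M_0$ is injective, so $\omega_{\mathcal M/W}^{-1}$ is relatively ample. For $k$ divisible by $2r$ we therefore *define* $\mathcal D^k$ on $\mathcal M$ to be $\omega_{\mathcal M/W}^{-k/2r}$, with its natural linearization.

If a section of $\mathcal D^k$ does not vanish on an orbit, its norm under $\mathcal J$ is an invariant section of $\mathcal D^{kr^{2g}}$ with the same property. Hence some power $\mathcal D^{k_0}$ is generated by invariant sections, and descends to an ample line bundle on $\mathcal Y$ and on $Y$.

From now on $k$ is a multiple of $k_0$, large enough for Serre vanishing to apply to the finitely many coherent sheaves we consider. We have $H^0(Y,\mathcal D^k)=H^0(M,\mathcal D^k)^J$, and
$$\varepsilon(k)=\dim H^0(Y,\mathcal D^k)-\dim H^0(Y_0,\mathcal D^k).$$
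The second term depends only on $g,r,d,k$. Indeed, in characteristic $0$ the spaces $H^0(M_r^d,\mathcal D^k)$ form a vector bundle over the moduli stack of pointed curves, and the invariants are a direct summand.

**(1.3)** There is a canonical decomposition
$$J=J'\times T\times U,$$
where $J'$ is étale of order prime to $p$, $T$ is connected and diagonalizable, and $U$ is unipotent. The group $U$ contains the points of $p$-power order and all the subgroups isomorphic to $\alpha_p$.

The factor $J'$ lifts to $\mathcal J$. As its order is invertible in $W$,
$$\dim H^0(M,\mathcal D^k)^{J'}=\dim H^0(M_0,\mathcal D^k)^{J'} .$$
We call this common value $w(k)$.

For a subgroup scheme $S$ of $J$, we denote by $\Sigma_S\subset M$ the closed set of points whose scheme-theoretic stabilizer in $S$ is non-trivial. We use the same notation for other actions.

## 2. The fixed points of the subgroups of order $p$

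**(2.1)** The Lie algebra of $J$ is $H^1(\mathcal O_X)$, and its $p$-th power operation is the Frobenius map $\varphi$ ([M], §15). The Lie algebra of the stabilizer of $E\in M$ is the kernel of
$$H^1(\mathcal O_X)\to H^1(\mathcal End\,E).$$
We say that a class $\xi$ *fixes* $E$ if it belongs to this kernel.

A subgroup $H\subset J$ of order $p$ is of one of three kinds. To each we attach a finite flat covering $\pi:\widetilde X\to X$ of degree $p$. Fix an affine open covering $(X_i)$ of $X$.

*(a)* $H=\mathbf Z/p$ is generated by a line bundle $\beta$ of order $p$. We choose a trivialization of $\beta^p$ and take
$$\widetilde X=\operatorname{Spec}(\mathcal O_X\oplus\beta\oplus\dots\oplus\beta^{p-1}).$$

*(b)* $H=\mu_p$. Its Lie algebra is spanned by a class $\xi=(\xi_{ij})$ with $\varphi(\xi)=\xi$. Write $\xi_{ij}^p-\xi_{ij}=f_i-f_j$. We define $\widetilde X$ over $X_i$ by $t_i^p-t_i=f_i$, and glue by $t_i-t_j=\xi_{ij}$.

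*(c)* $H=\alpha_p$. Its Lie algebra is spanned by a class $\xi=(\xi_{ij})$ with $\varphi(\xi)=0$. Write $\xi_{ij}^p=f_i-f_j$. We define $\widetilde X$ over $X_i$ by $t_i^p=f_i$, and glue by $t_i-t_j=\xi_{ij}$.

There are finitely many subgroups of the first two kinds. Those of the third kind are parametrized by $\mathbf P(\ker\varphi)=\mathbf P^{a-1}$. In cases *(b)* and *(c)* the group $H$ has height one, so it fixes $E$ if and only if $\xi$ does.

**Lemma 2.2.** *The curve $\widetilde X$ is integral, with planar singularities and arithmetic genus $\tilde g=p(g-1)+1$. A stable bundle $E$ is fixed by $H$ if and only if it admits a structure of $\pi_*\mathcal O_{\widetilde X}$-module, and it has only finitely many such structures.*

*Proof*: Locally $\widetilde X$ is defined in $X\times\mathbf A^1$ by a polynomial $t^p-f$ or $t^p-t-f$, so its singularities are planar. Such a polynomial is irreducible over $\kappa(X)$ unless it has a root there. A root would give a section of $\pi$, since $\pi$ is finite and $X$ is normal. This section would trivialize $\beta$, or exhibit $(\xi_{ij})$ as a coboundary. So $\widetilde X$ is integral.

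The bundle $\pi_*\mathcal O_{\widetilde X}$ is a successive extension of line bundles of degree $0$; in cases *(b)* and *(c)*, filter by the degree in $t_i$. This gives the genus.

In case *(c)*, the class $\xi$ fixes $E$ if and only if there are endomorphisms $u_i$ of $E_{|X_i}$ with $u_i-u_j=\xi_{ij}$. Since $E$ is simple, the $u_i$ are unique up to the addition of a common constant. The endomorphisms $u_i^p-f_i$ glue together, hence are equal to a constant. There is thus exactly one choice of the $u_i$ for which $u_i^p=f_i$, and such a choice is the same as a module structure.

Case *(b)* is identical, with $u_i^p-u_i$ in place of $u_i^p$, and has $p$ choices. In case *(a)* one rescales an isomorphism $\beta\otimes E\to E$ so that its $p$-th power is the identity. ∎

**(2.3)** Put $s=r/p$. Let $\widetilde{\mathcal U}$ be the moduli space of semistable torsion-free sheaves $F$ of rank $s$ on $\widetilde X$ with $\chi(F)=d+r(1-g)$. Since $\chi(F)$ is prime to $s$, they are all stable.

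This space is not empty. Choose a vector bundle $F$ with these invariants whose pull-back $\widehat F$ to the normalization of $\widetilde X$ is semistable. This is possible because every vector bundle on the normalization is a pull-back. Let $\delta$ be the colength of $\mathcal O_{\widetilde X}$ in its normalization, and let $\widehat F'\subset\widehat F$ be a subbundle of rank $s'$. Projecting locally from $F\cong\mathcal O^s$ onto a general constant quotient $\mathcal O^{s'}$, one sees that $F'=F\cap\widehat F'$ has colength at least $s'\delta$ in $\widehat F'$. Hence
$$\chi(F')/s'\le\chi(\widehat F)/s-\delta=\chi(F)/s,$$
and $F$ is semistable.

We use a theorem of Rego [R], due in rank one to Altman, Iarrobino and Kleiman [A-I-K]: on an integral projective curve with planar singularities, the moduli space of semistable torsion-free sheaves of given rank and degree is irreducible. The vector bundles are therefore dense in $\widetilde{\mathcal U}$, and
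$$\dim\widetilde{\mathcal U}=s^2(\tilde g-1)+1=N+g .$$

**Proposition 2.4.** *For every subgroup $H\subset J$ of order $p$, the fixed locus $\Sigma_H$ has dimension $N$.*

*Proof*: Let $F$ be torsion-free on $\widetilde X$, and put $E=\pi_*F$. If $E$ is semistable, so is $F$.

Conversely, let $E_1\subset E$ be the maximal destabilizing subbundle. Then $E_1\otimes\pi_*\mathcal O_{\widetilde X}$ is a successive extension of semistable bundles with the slope of $E_1$, so it maps to zero in $E/E_1$. Thus $E_1$ is a submodule, and it equals $E$ if $F$ is semistable.

By Lemma 2.2, the map $F\mapsto\pi_*F$ sends $\widetilde{\mathcal U}$, with finite fibres, onto the set of stable $H$-fixed bundles of rank $r$ and degree $d$. Tensoring $F$ by $\pi^*\gamma$, with $\gamma\in\operatorname{Pic}^0X$, multiplies $\det\pi_*F$ by $\gamma^r$. So the fibres of
$$\det\pi_*:\widetilde{\mathcal U}\to\operatorname{Pic}^dX$$
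are all isomorphic, and have dimension $N$. ∎

Case *(a)* of this argument works over any algebraically closed field and for any prime $\ell$ dividing $r$. It shows that a line bundle of order $\ell$ has a fixed locus of dimension $(r^2/\ell-1)(g-1)$.

We now take $H$ of kind *(c)*, with Lie algebra $\kappa\xi$. We want to show that a general $\pi_*F$ is fixed by no other subgroup of this kind. The next lemma uses that $d$ is prime to $p$.

**Lemma 2.5.** *Let $F\in\widetilde{\mathcal U}$ be locally free, and let $\xi'\in\ker\varphi$ be a class which fixes $E=\pi_*F$. Then $\pi^*\xi'$ maps to zero in $H^1(\widetilde X,\mathcal End\,F)$.*

*Proof*: Let $u_i$ be the endomorphisms of $E_{|X_i}$ which give the module structure. As in Lemma 2.2, the class $\xi'$ gives endomorphisms $u'_i$ with
$$u'_i-u'_j=\xi'_{ij},\qquad u_i'^{\,p}=f'_i .$$
The commutators $[u_i,u'_i]$ glue to an endomorphism of $E$, which is a constant $c$. If $c=0$, the $u'_i$ are $\mathcal O_{\widetilde X}$-linear, and the lemma follows.

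Suppose $c\ne0$. For $\lambda\in\mathbf A^1$, consider the $\mathcal O_{X_i}$-algebra with generators $t_i,t'_i$ and relations
$$t_i^p=\lambda^pf_i,\qquad t_i'^{\,p}=\lambda^pf'_i,\qquad [t_i,t'_i]=c .$$
It is an Azumaya algebra of rank $p^2$, because the Weyl algebra in characteristic $p$ is Azumaya over its centre $\kappa[t^p,t'^{\,p}]$. The rules
$$t_i-t_j=\lambda\xi_{ij},\qquad t'_i-t'_j=\lambda\xi'_{ij}$$
glue these algebras to an Azumaya algebra $\mathcal W$ on $X\times\mathbf A^1$. This is a family of $\mathbf{PGL}_p$-bundles on $X$, trivial at $\lambda=0$.

The degree in $\mathbf Z/p$ of a $\mathbf{PGL}_p$-bundle is constant in connected families ([H], Thm. 5.8). Therefore $\mathcal W_{\lambda=1}=\mathcal End\,E_0$, where $E_0$ has rank $p$ and degree divisible by $p$.

Now $E$ is a module over $\mathcal W_{\lambda=1}$, so $E\cong E_0\otimes E_1$ for a bundle $E_1$ of rank $s$. Then $d=s\deg E_0+p\deg E_1$ is divisible by $p$, a contradiction. ∎

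**Lemma 2.6.** *a) For $F$ general in $\widetilde{\mathcal U}$, the map $H^1(\mathcal O_{\widetilde X})\to H^1(\mathcal End\,F)$ is injective.*

*b) The kernel of $\pi^*:H^1(\mathcal O_X)\to H^1(\mathcal O_{\widetilde X})$ is $\kappa\xi$.*

*Proof*: *a)* On simple vector bundles $\dim H^1(\mathcal End\,F)$ is constant, so injectivity is an open condition among them. The stack of vector bundles of given rank and degree on $\widetilde X$ is irreducible. It is therefore enough to find one simple bundle for which the map is injective.

Take general line bundles $L_1,\dots,L_s$ with the required total degree, whose degrees differ by at most $1$. Since $\tilde g\ge3$, for $i\ne j$ we have
$$\operatorname{Hom}(L_i,L_j)=0,\qquad \operatorname{Ext}^1(L_i,L_j)\ne0 .$$
Let $F$ have a filtration with quotients $F_i/F_{i-1}=L_i$, such that no extension $F_{i+1}/F_{i-1}$ splits. An endomorphism of $F$ preserves the filtration, acts by the same scalar on all the $L_i$, and is equal to this scalar. So $F$ is simple.

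Suppose that a cocycle $(\eta_{ij})$ of functions can be written $\eta_{ij}=v_i-v_j$, where the $v_i$ are local endomorphisms of $F$. The $v_i$ induce a global map $L_1\to F/L_1$, which must be zero. Hence they preserve $L_1$, and their restrictions to $L_1$ show that $(\eta_{ij})$ is a coboundary.

*b)* The derivations $\partial/\partial t_i$ glue to an $\mathcal O_X$-linear derivation $\partial$ of $\mathcal O_{\widetilde X}$, whose kernel is $\mathcal O_X$. Suppose $\xi'_{ij}=b_i-b_j$, with $b_i$ regular on $\pi^{-1}(X_i)$. The functions $\partial b_i$ glue, so they are equal to a constant $\lambda$. Then $b_i-\lambda t_i$ is a function on $X_i$, whence $\xi'=\lambda\xi$. Conversely, $\pi^*\xi=0$ by construction. ∎

**Proposition 2.7.** *We have $\dim\Sigma_T\le N$. If $a\le1$, then $\dim\Sigma_U\le N$; if $a\ge2$, then $\dim\Sigma_U=N+a-1$.*

*Proof*: A non-trivial subgroup of $T$ contains $\mu_p$, and a non-trivial subgroup of $U$ contains $\mathbf Z/p$ or $\alpha_p$. In view of Prop. 2.4, it suffices to prove, for $a\geq 1$, that the union of the fixed loci of the subgroups $\alpha_p$ has dimension $N+a-1$.

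This union is the image in $M$ of the closed set
$$I=\{(E,[\xi])\in M\times\mathbf P(\ker\varphi)\ :\ \xi\text{ fixes }E\}.$$
All the fibres of $I\to\mathbf P^{a-1}$ have dimension $N$, so $\dim I=N+a-1$. Let $I^\circ\subset I$ be the open set where the projection to $M$ is quasi-finite.

Fix $\xi$. The vector bundles satisfying the conclusion of Lemma 2.6 *a)* form a dense open subset of $\widetilde{\mathcal U}$, stable under tensor product by $\pi^*\operatorname{Pic}^0X$. So those with $\pi_*F\in M$ form a family of dimension $N$. For such an $F$, Lemmas 2.5 and 2.6 show that the only classes in $\ker\varphi$ which fix $\pi_*F$ are the multiples of $\xi$. Thus $(\pi_*F,[\xi])\in I^\circ$.

Every fibre of $I^\circ\to\mathbf P^{a-1}$ therefore has dimension $N$. Hence $I^\circ$, and with it its image in $M$, has dimension $N+a-1$. ∎

## 3. Counting invariant sections

In this section $Z$ is a projective variety over an algebraically closed field $\kappa$ of any characteristic. A line bundle on a quotient of $Z$ and its pull-back to $Z$ are denoted by the same letter.

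We begin with diagonalizable groups, for which a weak form of the localization principle is enough.

**Proposition 3.1.** *Let $D=D'\times S$ be a finite diagonalizable group scheme acting on $Z$, with $D'$ and $S$ of coprime orders. Let $L$ be an ample line bundle on $Z/D$. If $\dim\Sigma_S\le N$, then*
$$\dim H^0(Z,L^j)^{D'}=|S|\,\dim H^0(Z,L^j)^{D}+O(j^{N}).$$

*Proof*: Let $\rho:Z\to V=Z/D$ be the quotient map. View each character $\psi$ of $S$ as a character of $D$, and let $\mathcal A_\psi$ be the corresponding eigensheaf of $\rho_*\mathcal O_Z$. Then
$$H^0(Z,L^j)^{D'}=\bigoplus_\psi H^0(V,\mathcal A_\psi\otimes L^j).$$

Put $V^\circ=V\smallsetminus\rho(\Sigma_S)$, and let $z$ be a point above $V^\circ$. Since the orders are coprime, the stabilizer $D_z$ is contained in $D'$. So $\psi$ defines an invertible function on the orbit $D/D_z$. By linear reductivity this function lifts to a local section of $\mathcal A_\psi$, which generates $\mathcal A_\psi$ near $\rho(z)$. Thus on $V^\circ$ the sheaf $\mathcal A_\psi$ is a line bundle, and its $|S|$-th power is trivial.

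The class of a line bundle in $K^0(V^\circ)\otimes\mathbf Q$ is unipotent, and a unipotent element of finite order in a $\mathbf Q$-algebra equals $1$. By the localization sequence for coherent sheaves, a non-zero multiple of $[\mathcal A_\psi]-[\mathcal O_V]$ is a combination of sheaves supported on $\rho(\Sigma_S)$. Hence
$$\chi(\mathcal A_\psi\otimes L^j)=\chi(V,L^j)+O(j^N),$$
and we conclude by summing over $\psi$. ∎

For unipotent groups the corresponding error term has a sign, so no cancellation can occur.

**Proposition 3.2.** *Let $G=D\times U$ be a finite commutative group scheme acting on $Z$, with $D$ diagonalizable and $U$ unipotent. Let $L$ be an ample line bundle on $Z/G$. For $j$ large,*
$$|U|\,\dim H^0(Z,L^j)^{G}-\dim H^0(Z,L^j)^{D}$$
*is a polynomial in $j$ of degree $\dim\Sigma_U$, with positive leading coefficient. It is zero if $\Sigma_U$ is empty.*

*Proof*: Let $R$ be the group algebra of $U$, the dual of its ring of functions $\kappa[U]$. It is a commutative local algebra of dimension $m=|U|$. Choose a chain of ideals
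$$R=\mathfrak r_0\supset\mathfrak r_1\supset\dots\supset\mathfrak r_m=0$$
with one-dimensional quotients, and elements $x_i\in\mathfrak r_i\smallsetminus\mathfrak r_{i+1}$. The ideal $\mathfrak r_1$ is the augmentation ideal. A finite-dimensional Hopf algebra is Frobenius, so the socle of $R$ is the line $\kappa x_{m-1}$. This line is contained in every non-zero ideal.

Let $\rho:Z\to V=Z/G$ be the quotient map, and put $\mathcal A=(\rho_*\mathcal O_Z)^D$. Let $\mathcal A_i\subset\mathcal A$ be the subsheaf killed by $\mathfrak r_i$, so that
$$\mathcal A_0=0,\qquad \mathcal A_1=\mathcal O_V,\qquad \mathcal A_m=\mathcal A .$$
Since $\mathfrak r_1x_i\subset\mathfrak r_{i+1}$, the element $x_i$ maps $\mathcal A_{i+1}$ into $\mathcal O_V$, with kernel $\mathcal A_i$. It therefore identifies $\mathcal A_{i+1}/\mathcal A_i$ with an ideal $\mathfrak a_i\subset\mathcal O_V$. Consequently
$$m\,\chi(V,L^j)-\chi(\mathcal A\otimes L^j)=\sum_{i=0}^{m-1}\chi\bigl((\mathcal O_V/\mathfrak a_i)\otimes L^j\bigr).$$
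For $j$ large the left-hand side is the quantity in the statement. It remains to show that the union of the supports of the sheaves $\mathcal O_V/\mathfrak a_i$ is $\rho(\Sigma_U)$.

Outside $\Sigma_U$, the map $Z\to Z/U$ is a $U$-torsor. After a faithfully flat base change, its algebra of functions becomes $\mathcal O\otimes\kappa[U]$. The part of $\kappa[U]=R^*$ killed by $\mathfrak r_i$ has dimension $i$. So $x_i$ maps the functions killed by $\mathfrak r_{i+1}$ *onto* the $U$-invariant functions. This remains true after taking $D$-invariants, which is an exact functor. Hence $\mathfrak a_i=\mathcal O_V$ outside $\rho(\Sigma_U)$.

Conversely, let $z$ be a point with non-trivial stabilizer $U_z$, and let $f$ be a section of $\mathcal A$ near $\rho(z)$. The pull-back of $f$ by the orbit map lies in $\kappa[U/U_z]$. This space is killed by a non-zero ideal of $R$, hence by $x_{m-1}$. So $x_{m-1}f$ vanishes at $z$, and $\rho(z)$ belongs to the support of $\mathcal O_V/\mathfrak a_{m-1}$. ∎

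## 4. Formulas

**(4.1)** We first interpret $\varepsilon$ geometrically. Let $\mathcal Y_\kappa$ be the special fibre of $\mathcal Y$, and let $\nu:Y\to\mathcal Y_\kappa$ be the natural finite morphism.

A function $f$ on $\mathcal M$ is invariant as soon as $pf$ is invariant. Hence the map $\mathcal O_{\mathcal Y_\kappa}\to\nu_*\mathcal O_Y$ is injective; let $\mathcal C$ be its cokernel. By flatness, $\mathcal Y_\kappa$ and $Y_0$ have the same Hilbert polynomial. Therefore
$$\varepsilon(k)=\dim H^0(\mathcal Y_\kappa,\mathcal C\otimes\mathcal D^k).$$
This is a non-negative polynomial, of degree $\dim\operatorname{Supp}\mathcal C$.

**(4.2)** *Proof of the Theorem.* Let $n_p=|T|\,|U|$ be the order of the $p$-primary part of $J$.

In characteristic $0$, apply Prop. 3.1 to $M_0$, with $D'=J'$ and $S$ the $p$-primary part of $J_0$. By the remark following Prop. 2.4 we have $\dim\Sigma_S=N$. With the notation of (1.3), this gives
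$$\dim H^0(Y_0,\mathcal D^k)=\frac{w(k)}{n_p}+O(k^N).$$

In characteristic $p$, apply Prop. 3.1 to $M$ with $D=J'\times T$. Since $\dim\Sigma_T\le N$,
$$\dim H^0(M,\mathcal D^k)^{D}=\frac{w(k)}{|T|}+O(k^N).$$
Prop. 3.2, applied to $J=D\times U$, then gives
$$\dim H^0(Y,\mathcal D^k)=\frac{w(k)}{n_p}+\frac{Q(k)}{|U|}+O(k^N),$$
where $Q$ is a polynomial of degree $\dim\Sigma_U$.

Subtracting, we obtain
$$\varepsilon(k)=\frac{Q(k)}{|U|}+O(k^N).$$
Both assertions now follow from Prop. 2.7 and (4.1). ∎

For $r=p$ we have $N=(p-1)(g-1)$. By flatness of $\mathcal M$, the number $\dim H^0(M,\mathcal D^k)$ is given by the usual Verlinde formula for $k$ large. Comparing with $(*)$, we get:

**Corollary 4.3.** *Let $0<d<p$. In characteristic $p$, for $k$ sufficiently large and divisible,*
$$\dim H^0(M^d_{\mathbf{PGL}_p},\mathcal D^k)-p^{-2g}\dim H^0(M_p^d,\mathcal D^k)$$
*is a polynomial with positive leading coefficient, of degree*
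$$(p-1)(g-1)+\max(a,1)-1 .$$
*In particular, $(*)$ fails on every curve with $a\ge2$.* ∎

**(4.4)** Curves with $a\ge 2$ exist in every characteristic.

For $p$ odd, the Fermat curve of degree $p+1$ has $a=g=p(p-1)/2$. For instance, on the Fermat quartic in characteristic $3$ the correction term for $\mathbf{PGL}_3$ has degree $6$, whereas $(*)$ predicts degree $4$.

For $p=2$, take the curve $y^2+y=x^{2g+1}$. The forms $x^i\,dx$ with $0\le i<g$ are a basis of its regular differentials, and the kernel of the Cartier operator is spanned by those with $i$ even. So $a=\lceil g/2\rceil$, which is at least $2$ for $g\ge3$.

A general curve is ordinary, so it has $a=0$. Hence in each of these genera the dimension of $H^0(M^d_{\mathbf{PGL}_r},\mathcal D^k)$ is not constant on the moduli space of curves in characteristic $p$. In contrast with conformal blocks, these spaces are not the fibres of a vector bundle on that moduli space.

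**Corollary 4.5.** *Assume $a\ge2$. For every lifting of $(X,x_0)$ to $W$, the special fibre of $\mathcal Y=\mathcal M/\mathcal J$ is not normal. Its normalization is $M^d_{\mathbf{PGL}_r}$, and its non-normal locus has dimension $N+a-1$. In particular, the formation of the moduli space of $\mathbf{PGL}_r$-bundles does not commute with reduction modulo $p$.*

*Proof*: Since $a\le g$, we have
$$N+a-1\le \tfrac12r^2(g-1)<\dim M .$$
The fixed loci of the non-zero elements of $J'$ are also proper subvarieties, by the remark following Prop. 2.4. So $J$ acts freely on a dense open subset of $M$.

Quotients by free actions commute with base change, hence $\nu$ is birational. The scheme $\mathcal Y_\kappa$ is integral by (4.1), and $Y$ is normal because it is a quotient of a smooth variety. So $\nu$ is the normalization map. The non-normal locus is the support of $\mathcal C$, whose dimension is $\deg\varepsilon$. ∎
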